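\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}
\begin{document}

\title{A Short Proof for\\ Binary Jumbled Pattern Matching on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In binary jumbled pattern matching on trees, a tree with $n$ black and white
nodes is indexed for queries $(i,j)$ that ask whether some connected subgraph
has $i$ nodes, exactly $j$ of them black. Gagie, Hermelin, Landau and Weimann
proved that an index of $O(n)$ bits with $O(1)$ query time can be built in
$O(n^2/\log^2 n)$ time. We give a short, self-contained proof of their theorem.
It rests on two observations. First, a rooted instance reduces to four
overlapping instances of at most half the size, each described by a single
array. Second, in the $(\max,+)$-convolution of two such arrays, almost all
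pairs of blocks are dominated and can be skipped. The proof needs no conversion
to a binary tree, no micro-macro or heavy-path decomposition, and no algorithm
for strings.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\emph{Jumbled pattern matching} searches a text for a piece with a prescribed
number of occurrences of each letter, in any order. Over a binary alphabet, a
query is a pair $(i,j)$ giving the length of the piece and its number of 1s.
Cicalese, Fici and Lipt\'ak~\cite{CFL09} noticed that for each $i$ the feasible
values of $j$ form an interval, so an index only has to hold two numbers per
length. The difficulty lies in computing these numbers. For strings, the
quadratic construction time was lowered to $O(n^2/\log n)$~\cite{BCFL10,MR10},
and then, by Moosa and Rahman~\cite{MR12}, to $O(n^2/\log^2 n)$. Much faster
algorithms came later from work on monotone $(\min,+)$-convolution. Chan and
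Lewenstein~\cite{CL15} obtained the first strongly subquadratic bound, Chi
\emph{et al.}~\cite{CDXZ22} a randomized $\tilde O(n^{1.5})$ bound, and Jin
\emph{et al.}~\cite{JPSX26} a deterministic $n^{1.5+o(1)}$ bound.

On a tree, connected subgraphs take the place of substrings. Gagie, Hermelin,
Landau and Weimann~\cite{GHLW} showed that $O(n^2/\log^2 n)$ time suffices here
as well. They make the tree binary using dummy nodes, run a bottom-up dynamic
program on bit-packed arrays, and merge arrays by an adaptation of the lookup
tables of~\cite{MR12}. Merging a long array with a very short one saves only one
logarithmic factor, so they batch the merges through a micro-macro
decomposition~\cite{MicroMacro}, with four arrays for each micro tree. Hermelin
\emph{et al.}~\cite{HLRW14} combined the same decomposition with Williams's
min-plus matrix product~\cite{Williams14} to save more than any polylogarithmic
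factor.

A second line of work concerns \emph{tree sparsity}, the problem of finding a
heaviest rooted subtree of a given size~\cite{BIS17}. Cygan \emph{et
al.}~\cite{CMWW19} reduced it to $(\max,+)$-convolution. They decompose the tree
into heavy paths and run a further recursion over the intervals of each path,
with two arrays for each interval. Bateni \emph{et al.}~\cite{BHSS18} relate the
case of 0/1 weights to the convolution of arrays with bounded differences. Such
reductions carry fast convolution algorithms over to trees, but the convolution
algorithm has to be supplied separately.

\paragraph{\bf Our results.}
We prove the theorem of~\cite{GHLW} in full and from first principles. The bound
is not new, nor is it the fastest known; the contribution is the proof. All
algorithms are deterministic and run on a word RAM with words of
$\Omega(\log n)$ bits. Each of the two hard parts of the earlier proofs is
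replaced by a short argument.

\begin{itemize}
\item[$\bullet$] {\bf The tree:} Earlier reductions cut the tree into disjoint
pieces, and each piece must record how it is attached at both of its ends. We
let the pieces overlap. A rooted forest of size $m$, with arbitrary degrees,
then reduces to four rooted forests of size at most $m/2$ and total size at most
$3m/2$. Each of them returns one array. The overlap is affordable because the
running time is nearly quadratic, and for the same reason unbalanced merges need
no special treatment.

\item[$\bullet$] {\bf The convolution:} We cut both arrays into blocks of
logarithmic length. Among the pairs of blocks that affect the same output
positions and have the same shapes, only the highest pair matters. So few pairs
survive that they can be processed naively. This saves both logarithmic factors
at once, on ordinary arrays and with no precomputed tables.
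\end{itemize}

\noindent Several ideas come from elsewhere. The interval property for trees,
the encoding of arrays by their 0/1 differences, and the use of convolution to
merge subtrees are from~\cite{GHLW}, where centroids are also used, to locate
matches. Our split of a forest is in the spirit of Brent's balancing of
formulas~\cite{Brent74}, and identity~\eqref{eq:split} below is a relative of
the one with which Cygan \emph{et al.} halve a heavy path. Small parts of a tree
are also solved more than once in the knapsack algorithm of Kumabe \emph{et
al.}~\cite{KMS18}. Blocks of logarithmic length are the Four Russians idea
behind~\cite{MR12}, and collecting equal blocks before processing them resembles
the mailman algorithm~\cite{LZ09}. No result of these papers is assumed below.

Section~\ref{sec:trees} contains the whole proof, and
Section~\ref{sec:conclusions} discusses faster convolutions.

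\section{Jumbled Pattern Matching on Trees}
\label{sec:trees}

Let $T$ be a tree whose nodes are black or white. A \emph{pattern} is a set of
nodes that is empty or induces a connected subgraph. We write $b(S)$ for the
number of black nodes in a set $S$, and say that $(i,j)$ \emph{appears} in $T$
if some pattern $S$ has $|S|=i$ and $b(S)=j$. Logarithms are to base 2, and
inside $O(\cdot)$ we read $\log 1$ as 1. Our goal is the following.

\begin{theorem}[Gagie, Hermelin, Landau and Weimann~\cite{GHLW}]
\label{thm:main}
For every tree $T$ with $n$ black and white nodes, a data structure occupying
$O(n)$ bits can be built in $O(n^2/\log^2 n)$ time that decides in $O(1)$ time
whether a given pair $(i,j)$ appears in $T$.
\end{theorem}

\noindent We start with the interval property, which determines what has to be
stored.

\begin{lemma}
\label{lem:interval}
For each $i\in\{1,\ldots,n\}$, the values $j$ for which $(i,j)$ appears in $T$
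form an interval of integers.
\end{lemma}

\begin{proof}
Root $T$ anywhere and number its nodes $1,\ldots,n$ in preorder. Every prefix
$\{1,\ldots,z\}$ is connected, and for $z\ge2$ the node $z$ is a leaf of it. Let
$S\ne\{1,\ldots,i\}$ be a pattern of size $i$, and let $z$ be its largest node.
Then $S$ is a proper subset of the connected set $\{1,\ldots,z\}$, so some node
$u<z$ outside $S$ is adjacent to $S$. As $z$ is a leaf of $S\cup\{u\}$,
exchanging $z$ for $u$ gives a pattern of size $i$ with a smaller sum of
numbers. Repeated exchanges therefore lead from any pattern of size $i$ to
$\{1,\ldots,i\}$. Hence any two patterns of size $i$ are linked by a sequence of
such patterns along which $b$ changes by at most 1 per step.
\qed
\end{proof}

\subsection{A Compact Index}
\label{sec:index}

For $0\le i\le n$, let $M_T[i]$ be the largest number of black nodes in a
pattern of size $i$, and let $W_T[i]$ be the largest number of white nodes. By
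Lemma~\ref{lem:interval}, the pair $(i,j)$ appears in $T$ if and only if
\[
0\le i\le n \qquad\text{and}\qquad i-W_T[i]\;\le\; j\;\le\; M_T[i].
\]
Swapping the colors turns $W_T$ into $M_T$, so we discuss only $M_T$.

Call an array $X$ a \emph{staircase} if $X[0]=0$ and $X[i+1]-X[i]\in\{0,1\}$ for
all $i$. The array $M_T$ is a staircase: a pattern of size $i<n$ can be extended
by one node without losing a black node, and a pattern of size $i+1$ loses at
most one black node when a leaf is removed.

Given a block length $s$, we cut a staircase $X$ into \emph{blocks}, where block
$p\ge0$ consists of $X[ps],\ldots,X[ps+s-1]$ and the last block may be shorter.
The \emph{height} of block $p$ is $X[ps]$. Its \emph{shape} is the bit string of
the differences between its consecutive entries. Thus, for each entry of the
block,
\begin{equation}
\label{eq:block}
X[ps+x]=\text{height}+(\text{number of 1s among the first $x$ bits of the shape}).
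\end{equation}
A shape has fewer than $s$ bits. By writing a 1 in front of it, we identify it
with an integer below $2^s$. One pass over $X$ finds all heights and shapes.

The index stores the heights and shapes of $M_T$ for
$s=1+\lfloor\frac14\log n\rfloor$. These are $O(n/s)$ numbers of $O(\log n)$
bits each. It also stores the last term of~\eqref{eq:block} for every shape and
every $x$, in a table of at most $s2^s=O(n^{1/4}\log n)$ entries. Altogether
this takes $O(n)$ bits, can be built from $M_T$ in $O(n)$ time, and returns any
$M_T[i]$ in $O(1)$ time. (It is a basic form of the rank structure
of~\cite{Jacobson}.) It remains to compute $M_T$.

\subsection{Convolving Staircases}
\label{sec:convolution}

The \emph{convolution} of arrays $X[0..\alpha]$ and $Y[0..\beta]$ is the array
$X*Y$ defined by
\[
(X*Y)[k]=\max\{X[i]+Y[j] : i+j=k\},\qquad 0\le k\le\alpha+\beta.
\]

\begin{lemma}
\label{lem:convolution}
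The convolution of two staircases with at most $m+1$ entries each can be
computed in $O(m^2/\log^2 m)$ time.
\end{lemma}

\begin{proof}
Cut the staircases $X$ and $Y$ into blocks of length
$s=1+\lfloor\frac14\log m\rfloor$, and initialize the output $Z$ to zeros. To
\emph{expand} a pair $(p,q)$, consisting of block $p$ of $X$ and block $q$ of
$Y$, is to perform
\[
Z[(p+q)s+x+y]\;\leftarrow\;\max\bigl\{Z[(p+q)s+x+y],\;X[ps+x]+Y[qs+y]\bigr\}
\]
for all offsets $x$ and $y$ within the two blocks. This takes $O(s^2)$ time, and
expanding all pairs would give $Z=X*Y$.

Suppose that two pairs have the same sum $p+q$ and the same ordered pair of
shapes. Then they update the same entries of $Z$. By~\eqref{eq:block}, the
values they propose differ by one constant, namely the difference between their
total heights $X[ps]+Y[qs]$. So among all pairs with a given sum and given
shapes, it suffices to expand one of largest total height.

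We treat each of the $O(m/s)$ sums $d$ in turn. Clear an array of
$4^s\le4\sqrt m$ cells, indexed by pairs of shapes. Scan the $O(m/s)$ pairs with
$p+q=d$, in $O(1)$ time each, keeping in every cell a pair of largest total
height. Then expand the pairs that were kept. The total time is
\[
O\Bigl(\frac ms\Bigl(\frac ms+4^s s^2\Bigr)\Bigr)
=O\Bigl(\frac{m^2}{\log^2 m}+m^{3/2}\log m\Bigr),
\]
and the first term dominates.
\qed
\end{proof}

\subsection{Rooted Patterns}
\label{sec:rooted}

Let $F$ be a rooted forest with black and white nodes, and let $F_v$ be the
subtree formed by a node $v$ and its descendants. When nodes are deleted from
$F$, any node that loses its parent becomes a root. A set of nodes is
\emph{closed} if it contains all ancestors of each of its members. For
$0\le i\le|F|$, let $A_F[i]$ be the largest number of black nodes in a closed
set of size $i$.

The array $A_F$ is a staircase, since a closed set remains closed when we add a
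missing node of least depth or remove a member of greatest depth. If $F$ is the
disjoint union of forests $G$ and $G'$, then closed sets are chosen in them
independently, so $A_F=A_G*A_{G'}$.

\paragraph{\bf Splitting a forest.}
Let $m=|F|\ge1$, and let
\[
H=\{v : |F_v|>m/2\}.
\]
The set $H$ is closed. The subtrees of any two of its nodes intersect, so one of
the two nodes is an ancestor of the other. Hence $H$ is either empty or the path
from a root to some node $c$. Let $G_0=F-F_c$, or let $G_0$ be the empty forest
if $H$ is empty. In both cases $|G_0|<m/2$.

Every tree of $F-H$ is a subtree $F_v$ with $v\notin H$, and so has at most
$m/2$ nodes. List these trees in any order. Let $G_1$ be the longest prefix of
the list with at most $m/2$ nodes in total, let $G_2$ be the next tree, and let
$G_3$ be the rest; any of these may be empty. If $G_3$ is nonempty then
$|G_1|+|G_2|>m/2$, so $|G_3|<m/2$. We have obtained four forests with
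\begin{equation}
\label{eq:sizes}
|G_k|\le m/2 \quad (k=0,1,2,3)
\qquad\text{and}\qquad
|G_0|+|G_1|+|G_2|+|G_3|\le 3m/2.
\end{equation}

\paragraph{\bf Combining the arrays.}
The closed sets of $F$ that contain $H$ are exactly the unions of $H$ with a
closed set of $F-H$, and $A_{F-H}=A_{G_1}*A_{G_2}*A_{G_3}$. A closed set that
does not contain $H$ misses $c$, and therefore misses all of $F_c$. It is thus a
closed set of $G_0$. Conversely, every closed set of $G_0$ is closed in $F$.
Reading entries that are out of range as $-\infty$, we get
\begin{equation}
\label{eq:split}
A_F[i]=\max\Bigl\{A_{G_0}[i],\;\;
b(H)+\bigl(A_{G_1}*A_{G_2}*A_{G_3}\bigr)\bigl[\,i-|H|\,\bigr]\Bigr\}.
\end{equation}
This is a recursive algorithm for $A_F$. Its only base case is the empty forest,
whose array has the single entry 0. We bound its running time with the next
lemma, which will be used twice.

\begin{lemma}
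\label{lem:recurrence}
Suppose that on inputs of size $m\ge1$ a procedure spends $O(m^2/\log^2 m)$ time
outside its recursive calls, and that the sizes of these calls are at most $m/2$
each and at most $3m/2$ in total. Then it runs in $O(m^2/\log^2 m)$ time.
(Calls of size 0 are counted as work of the caller.)
\end{lemma}

\begin{proof}
Let $h(x)=x/(20+\log x)^2$. This function is increasing for $x\ge1$, and for
$x\ge2$ we have $h(x/2)\le\frac12(\frac{21}{20})^2h(x)\le0.6\,h(x)$. Choose $C$
so that the time outside the calls is at most $Cm\,h(m)$ for all $m\ge1$. We
show by induction that the total time is at most $10Cm\,h(m)$. A call of size
$m_k$, where $1\le m_k\le m/2$, takes time at most
$10Cm_k\,h(m_k)\le6Cm_k\,h(m)$. Since $\sum_k m_k\le3m/2$, the calls together
take at most $9Cm\,h(m)$, and the claim follows.
\qed
\end{proof}

\begin{lemma}
\label{lem:rooted}
For a rooted forest $F$ with $m$ nodes, $A_F$ can be computed in
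$O(m^2/\log^2 m)$ time.
\end{lemma}

\begin{proof}
Computing the subtree sizes, the set $H$, and copies of $G_0,\ldots,G_3$ takes
$O(m)$ time. After the four recursive calls, \eqref{eq:split} requires two
convolutions and $O(m)$ further time. All operands, including
$A_{G_1}*A_{G_2}=A_{G_1\cup G_2}$, are staircases with at most $m+1$ entries, so
Lemma~\ref{lem:convolution} applies. By~\eqref{eq:sizes}, the bound follows from
Lemma~\ref{lem:recurrence}.
\qed
\end{proof}

\subsection{Constructing the Index}
\label{sec:construction}

Find in $O(n)$ time a \emph{centroid} of $T$, that is, a node $c$ such that
every component of $T-c$ has at most $n/2$ nodes. (Root $T$ anywhere and take
the last node of the path $H$ defined above.) Now root $T$ at $c$. The nonempty
closed sets are then exactly the patterns that contain $c$, and we compute $A_T$
by Lemma~\ref{lem:rooted}. Every other nonempty pattern lies within one
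component $T'$ of $T-c$. Therefore $M_T$ is the entrywise maximum of $A_T$ and
the arrays $M_{T'}$, which we compute recursively.

Taking this maximum costs $O(n)$ time, because the components are disjoint. The
work outside the recursive calls is thus $O(n^2/\log^2 n)$, and the calls have
size at most $n/2$ each and less than $n$ in total. By
Lemma~\ref{lem:recurrence}, we obtain $M_T$ in $O(n^2/\log^2 n)$ time. Computing
$W_T$ in the same way and storing both arrays as in Section~\ref{sec:index}
proves Theorem~\ref{thm:main}.
\qed

\section{Conclusions and Open Problems}
\label{sec:conclusions}

We have derived the $O(n^2/\log^2 n)$-time, $O(n)$-bit index for trees from one
identity for rooted forests and one domination argument for convolutions. The
two parts are independent. If Lemma~\ref{lem:convolution} is replaced by an
$O(m^\gamma)$-time algorithm with $\gamma>\log_2 3\approx1.585$, then the index
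is built in $O(n^\gamma)$ time. Indeed, the induction of
Lemma~\ref{lem:recurrence} goes through with $h(x)=x^{\gamma-1}$ and a larger
constant, because $\frac32\cdot2^{1-\gamma}<1$.

The threshold $\log_2 3$ is the price of letting the subproblems overlap. With
the fastest convolution algorithms~\cite{CDXZ22,JPSX26}, the heavy-path
reduction of~\cite{CMWW19} therefore gives a better bound than our analysis
does. We leave open whether a recursion as simple as~\eqref{eq:split}, with one
array per subproblem, can reach the exponent $1.5$.

\end{document}
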